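\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Var}{\mathrm{Var}}

\title{The false discovery rate of the Benjamini Hochberg test\\ under weak normal dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini Hochberg (BH) test can exceed its nominal false discovery rate (FDR) for two-sided tests based on correlated normal statistics. This paper shows how strong the dependence must be for that to happen. Two finite sample inequalities are proved. They hold for every mean vector and allow arbitrary local correlations. By the first, the asymptotic worst case FDR of $n$ tests equals the level $\alpha$ whenever the largest eigenvalue of the correlation matrix is $o(\sqrt n/\log^6 n)$, and also under every polynomial decay of correlations. By the second, asymptotic control persists outside a vanishing set of levels up to eigenvalues $o(n/\log^4n)$, and under Berman's condition. Both transitions are real. At eigenvalue $\sqrt n$ the worst excess at a fixed level changes from polynomially small to at least order $(\log n)^{-1/2}$. For every $c>0$, equicorrelation $c/\log n$ destroys FDR control on an interval of levels. The last part establishes asymptotic FDR control of the unmodified Storey test, with no assumption on the number of discoveries.
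\end{abstract}

\section{Introduction}

Large families of $n$ hypotheses are commonly tested with the step up test of Benjamini and Hochberg \cite{BH} or with its adaptive version due to Storey et al.\ \cite{STS}. The BH test controls the false discovery rate (FDR) under independence and under positive regression dependence (PRDS), see Benjamini and Yekutieli \cite{BY}. Heesen and Janssen \cite{HJ} added the reverse martingale model and used it to treat adaptive tests for block dependent genome data. However, the standard model for such data consists of two-sided tests for correlated normal statistics, and in general it has neither property.

It was long conjectured that the BH test controls the FDR in this model for every correlation matrix, see Reiner-Benaim \cite{RB}. Dobriban \cite{Dob} disproved this, and Lei \cite{Lei} showed that the worst ratio $\FDR/\alpha$ is unbounded as $\alpha\to0$. Wei \cite{Wei} proved a general upper bound of order $\alpha\log(1/\alpha)$. Shang and Guo \cite{SG} obtained dimension free bounds under slowly decaying correlations, and Zhang \cite{Zhang} proved control under the global null hypothesis for several classes of matrices. See also Sun \cite{Sun}. The counterexamples in \cite{Dob,Lei} use a factor shared by all true null hypotheses. This raises the question whether the level $\alpha$ itself is kept when the dependence is weak.

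The classical answers need additional assumptions. Arguments based on the convergence of empirical distribution functions require a positive limiting proportion of rejections \cite{STS}. Liu and Shao \cite{LS} allow sparse alternatives but need a diverging number of strong ones. Clarke and Hall \cite{CH} showed that tests behave as under independence when extreme statistics do not cluster. The difficult case has few rejections and clustered extremes, as occurs for linked markers. In that case weak dependence of general $p$-values does not imply asymptotic FDR control, see Gontscharuk and Finner \cite{GF}.

We show that for normal statistics no assumption on the alternatives or on clustering is needed. Section \ref{s:basic} introduces the model. Section \ref{s:ineq} contains the two main inequalities, one for a fixed level and one integrated over the level. Section \ref{s:ex} gives examples which mark the limits of both. Section \ref{s:appl} derives the asymptotic worst case FDR and a finite sample correction, and Section \ref{s:adapt} treats the Storey test.

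All proofs are collected in Section \ref{s:proofs}. The main new tool is Lemma \ref{l:central}. It moves a true null statistic into the tail along a direction which leaves all currently small $p$-values unchanged. Along that direction the model behaves like a PRDS model, and the cost of changing direction is governed by the largest eigenvalue.

\section{Basic notation and dependence models}\label{s:basic}

Let $n\ge8$ and $L=\log n$. We observe $X\sim N(\mu,\Sigma)$, where $\mu\in\mathbb R^n$ is arbitrary and $\Sigma=(\rho_{ij})$ is a correlation matrix, possibly singular. The hypotheses $\mu_i=0$ are tested by the $p$-values
\[
p_i=G(X_i),\qquad G(x)=2\bar\Phi(|x|),\qquad \bar\Phi=1-\Phi .
\]
Put $I_0=\{i:\mu_i=0\}$, $n_0=|I_0|$ and $\pi_0=n_0/n$, and define
\[
N(t)=\#\{i:p_i\le t\},\qquad V(t)=\#\{i\in I_0:p_i\le t\},\qquad F(t)=E(N(t))/n .
\]
The BH test at level $\alpha\in(0,1)$ is the step up test with critical values $i\alpha/n$. It rejects the hypotheses with $p_i\le\tau$, where
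\[
\tau=\tau(\alpha)=\max\{t\ge0:N(t)\ge nt/\alpha\}.
\]
The number of rejections is $R(\alpha)=N(\tau)=n\tau/\alpha$. With $0/0=0$ we have
\begin{equation}\label{e:fdp}
\FDP(\alpha)=\frac{V(\tau)}{R(\alpha)}=\frac{\alpha V(\tau)}{n\tau},\qquad \FDR(\alpha)=E(\FDP(\alpha)).
\end{equation}
Under independence $\FDR(\alpha)=\pi_0\alpha$ holds \cite{BY}.

\begin{definition}[Strength of dependence]
Let $\Lambda$ be the largest eigenvalue of $\Sigma$. For $0\le\eta<1$ let
\[
d(\eta)=\max_i\#\{j:|\rho_{ij}|>\eta\},
\]
where $j=i$ is counted. Finally put
\[
\omega=\min\Big\{\frac{\Lambda^2}{n},\ \inf_{0\le\eta<1}\Big(\eta+\frac{d(\eta)\Lambda}{n}\Big)\Big\}.
\]
\end{definition}

Since $\sum_j\rho_{ij}^2=(\Sigma^2)_{ii}\le\Lambda$, we always have
\begin{equation}\label{e:d}
d(\eta)\le\Lambda/\eta^2 .
\end{equation}

\begin{example}\label{x:models}
(a) If each statistic is correlated with at most $D$ statistics, then $\Lambda\le d(0)\le D$. This covers independent blocks of size at most $D$ with arbitrary correlations inside each block.

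(b) Let $|\rho_{ij}|\le M|i-j|^{-\gamma}$ for $i\ne j$, where $0<\gamma<1$. Then $\Lambda=O(n^{1-\gamma})$ and $d(\eta)=O(\eta^{-1/\gamma})$. Hence $\omega=O(n^{-\gamma^2/(1+\gamma)})$.

(c) Let $|\rho_{ij}|\le r_{|i-j|}$ with $r_k\log k\to0$. This is the condition of Berman \cite{Ber} from extreme value theory. Then $\eta_n=\sup_{k>\sqrt n}r_k=o(1/L)$ and $d(\eta_n)\le2\sqrt n+1$.
\end{example}

The results below fail for general $p$-values, even for independent pairs. The next example is of the kind discussed in \cite{GF}.

\begin{example}
Take $n/2$ independent pairs $(U,U')$ of true $p$-values. Here $U$ is uniform, $U'=1-U$ if $\min(U,1-U)\le\alpha/n$, and $U'=U$ otherwise. With probability $3\alpha/n$ a given pair alone causes a rejection. Thus $\liminf\FDR(\alpha)\ge1-e^{-3\alpha/2}$, which exceeds $\alpha$ for $\alpha\le1/2$.
\end{example}

\section{Inequalities for the FDR}\label{s:ineq}

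We start with the following question.
\begin{itemize}
\item By how much can the FDR exceed its value under independence when nothing is known about $\mu$?
\end{itemize}

\begin{theorem}\label{t:fixed}
For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that for all $n$, $\mu$ and $\Sigma$
\begin{equation}\label{e:fixed}
\FDR(\alpha)\le\pi_0\alpha+C_\alpha L^2\omega^{1/6}\le\pi_0\alpha+C_\alpha L^2\Big(\frac{\Lambda}{\sqrt n}\Big)^{1/3}.
\end{equation}
\end{theorem}

Much stronger dependence is admissible if a small set of levels may be excluded.

\begin{theorem}\label{t:int}
For all $n$, $\mu$, $\Sigma$ and $0\le\eta\le1/(8L)$ we have
\begin{equation}\label{e:int}
\int_0^1\Big(\frac{\FDR(a)}{a}-\pi_0\Big)_+da\ \le\ \Delta:=(1+L)\,\eta+25\,(2+L)^2\,\frac{d(\eta)}n .
\end{equation}
\end{theorem}

\begin{remark}\label{r:delta}
The bound $\Delta$ tends to zero, for a suitable $\eta$, in each of the following cases.

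(a) Each statistic is correlated with only $o(n/L^2)$ others. Take $\eta=0$.

(b) Berman's condition holds, or $\max_{i\ne j}|\rho_{ij}|=o(1/L)$.

(c) $\Lambda=o(n/L^4)$. Take $\eta=(\Lambda L/n)^{1/3}$. Then (\ref{e:d}) gives $\Delta=O((\Lambda L^4/n)^{1/3})$.
\end{remark}

\section{Examples and sharpness of the inequalities}\label{s:ex}

By (\ref{e:fixed}) the excess of the FDR is polynomially small when $\Lambda\le n^{1/2-\gamma}$ for some $\gamma>0$. The exponent $1/2$ cannot be increased.

\begin{theorem}\label{t:sqrt}
For every $\alpha\in(0,1)$ there is a $c>0$ such that, for infinitely many $n$, some model with $\Lambda\le d(0)\le16\sqrt n$ satisfies
\[
\FDR(\alpha)\ge\alpha+\frac{c}{\sqrt{\log n}} .
\]
\end{theorem}

These models are tuned to the level. By (\ref{e:int}), each of them has an excess of this order only on a polynomially small set of levels. The next result shows that the condition $\eta=o(1/L)$ in Remark \ref{r:delta} (b) is best possible, and that (c) is best possible up to the power of the logarithm.

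\begin{theorem}\label{t:equi}
Let $c>0$ and $\rho_{ij}=c/\log n$ for all $i\ne j$, so that $\Lambda\sim cn/\log n$. Then there are mean vectors $\mu^{(n)}$, an interval $[a_0,2a_0]\subset(0,1)$ and a $\delta>0$ such that
\[
\liminf_{n\to\infty}\FDR(a)\ge(1+\delta)a\qquad\text{for all }a\in[a_0,2a_0].
\]
\end{theorem}

The mechanism behind Theorem \ref{t:equi}, a common factor which shifts the threshold, is that of Dobriban \cite{Dob} and Lei \cite{Lei}. The limit for small loadings in the proof is also used in \cite{Lei}, where true and false hypotheses have different loadings. Here all correlations are equal.

\section{Applications to the BH test}\label{s:appl}

\subsection{Asymptotic worst case FDR}

\begin{corollary}\label{c:worst}
Let $\mathcal S_n$ be a set of correlation matrices of order $n$ which contains the identity and satisfies $\sup_{\mathcal S_n}\omega=o(L^{-12})$. Then for every $\alpha\in(0,1)$
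\[
\lim_{n\to\infty}\ \sup_{\Sigma\in\mathcal S_n}\ \sup_{\mu\in\mathbb R^n}\FDR(\alpha)=\alpha .
\]
This applies if $\sup_{\mathcal S_n}\Lambda=o(\sqrt n/L^6)$, and to Example \ref{x:models} (b) for every $\gamma$.
\end{corollary}

The corollary follows from (\ref{e:fixed}) and the case $\mu=0$, $\Sigma=I$. Since the bound is uniform in $\mu$, it also holds for mixture models in which $\mu$ is random and independent of the noise.

\subsection{Finite sample results}

\begin{corollary}\label{c:finite}
Let $\Delta$ be the bound in (\ref{e:int}), or any larger number.

(a) Under the global null hypothesis the Simes test \cite{Simes} at level $\alpha$ has size at most $\alpha+2\sqrt\Delta$, for every $\alpha$.

(b) Suppose that $\varepsilon=\sqrt{2\Delta/\alpha}<1$. Draw a level uniformly from $[(1-\varepsilon)\alpha,\alpha]$, independently of the data. The BH test at that level has FDR at most $\alpha$ for every $\mu$.
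\end{corollary}

\begin{remark}
One case is not settled here. Suppose that $\Lambda=o(n/L^4)$ but (\ref{e:fixed}) gives no information, as for blocks larger than $\sqrt n$. We do not know whether the worst excess at a fixed, nonrandom level then tends to zero for general $\mu$. By Theorem \ref{t:sqrt} it can do so at most at a logarithmic rate. We have not optimized the constants, the powers of $L$ or the exponent $1/6$.
\end{remark}

\section{Applications to adaptive control under dependence}\label{s:adapt}

Fix $0<\lambda<1$. The test of Storey et al.\ \cite{STS} is the step up test with critical values
\[
\hat\alpha_{i:n}=\frac{i\alpha}{\hat n_0}\wedge\lambda,\qquad \hat n_0=\frac{n-N(\lambda)+1}{1-\lambda}.
\]
Denote its FDR by $\FDR^{S}(\alpha)$. Heesen and Janssen \cite[Theorem 6.1]{HJ} proved asymptotic control in the reverse martingale model when $\hat n_0$ is conservatively consistent. For normal statistics weak dependence can replace the martingale assumption.

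\begin{theorem}\label{t:storey}
Consider any sequence of normal models with $\liminf\pi_0>\alpha/\lambda$.

(a) If $d(L^{-9})^4\Lambda=O(n^{1-\gamma})$ for some $\gamma>0$, then $\limsup\FDR^S(\alpha)\le\alpha$.

(b) If $\Lambda=o(n/L^4)$, then $\int_0^\alpha(\FDR^S(a)-a)_+\,da\to0$.
\end{theorem}

Part (a) covers every polynomial decay of correlations. By (\ref{e:d}) it also covers all matrices with $\Lambda\le n^{b}$ for a fixed $b<1/5$.

\section{Technical results and proofs}\label{s:proofs}

Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $\alpha$. In the three lemmas they can be chosen uniformly for $\alpha$ in compact subsets of $(0,1)$.

Let $z(t)\ge0$ solve $G(z)=t$. The hazard rate $h=\phi/\bar\Phi$ is increasing, and for $0\le x\le y$
\begin{equation}\label{e:haz}
x\le h(x)\le x+1,\qquad \log\frac{G(x)}{G(y)}=\int_x^yh,\qquad z(t)^2\le2\log\frac1t .
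\end{equation}
The density of $F$ is
\begin{equation}\label{e:dens}
f(t)=\frac1n\sum_{i=1}^ne^{-\mu_i^2/2}\cosh(\mu_iz(t)).
\end{equation}
Hence $F$ is concave, $F(t)\ge t$, and $F(t)/t$ is non-increasing.

Two devices below are known. The bound for a monotone threshold is the usual PRDS argument, see Blanchard and Roquain \cite{BR}. The study of the BH test along the regression line of one normal statistic is used by Fithian and Lei \cite{FL}.

\begin{lemma}\label{l:central}
For $1/n\le t_1\le1/4$ we have
\[
E\big(\FDP(\alpha)1\{\tau\le t_1\}\big)\le\pi_0\alpha+CL^2\sqrt{\Lambda F(t_1)} .
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda F(t_1)\le1$. Put $m=nF(t_1)\ge1$ and $z_1=z(t_1)$, so that $1<z_1\le\sqrt{2L}$. Write $X_j=\mu_j+u_j\cdot Z$ with $Z\sim N(0,I_n)$ and unit vectors $u_j$. Then
\begin{equation}\label{e:frame}
\sum_j(u_j\cdot y)^2\le\Lambda|y|^2\qquad\text{for all }y\in\mathbb R^n.
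\end{equation}
Define
\[
T=T(Z)=\frac\alpha n\vee\max\{t\le t_1:N(t)\ge nt/\alpha\}.
\]
On $\{\tau\le t_1\}$ we have $\FDP=\frac\alpha n\sum_{i\in I_0}1\{p_i\le T\}/T$. So it suffices to bound the expectation of this sum.

\smallskip\noindent
{\bf (I)} \emph{A random set containing the small $p$-values.} Let
\[
q(x)=\sin^2\Big(\frac\pi2\min\{1,(1+z_1(|x|-z_1))_+\}\Big).
\]
This $C^1$ function equals $1$ for $|x|\ge z_1$ and $0$ for $|x|\le z_1-1/z_1$. Given $Z$, put each index $j$ into a set $J$ independently with probability $q(X_j)$. Let $P_J$ be the orthogonal projection onto the span of $\{u_j:j\in J\}$.

The pair $(Z,J)$ has the density
\[
\psi_J(y)=\phi_n(y)\prod_{j\in J}q(\mu_j+u_j\cdot y)\prod_{j\notin J}\big(1-q(\mu_j+u_j\cdot y)\big),
\]
where $\phi_n$ is the density of $Z$. Its score is $\sigma=\nabla\log\psi_J(Z)=-Z+\zeta$, where
\[
\zeta=\sum_j\xi_ju_j,\qquad \xi_j=\frac{q'(X_j)\,(1\{j\in J\}-q(X_j))}{q(X_j)(1-q(X_j))},
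\]
and $\xi_j=0$ if $q(X_j)\in\{0,1\}$. Given $Z$, the $\xi_j$ are independent and centered with variances $\pi^2z_1^2\,1\{0<q(X_j)<1\}$.

By (\ref{e:haz}) we have $G(z_1-1/z_1)\le e^2t_1$. Concavity of $F$ gives $\sum_jP(q(X_j)>0)\le e^2m$. Therefore $E|J|\le e^2m$ and $E|\zeta|^2\le CLm$. For each fixed set $A$ we have $E\exp(|P_AZ|^2/4)\le2^{|A|/2}$. Thus
\[
E\Big(e^{|P_JZ|^2/4}(\sqrt2\,n)^{-|J|}\Big)\le\sum_An^{-|A|}\le e,
\]
and Jensen's inequality yields $E|P_JZ|^2\le CLm$. Altogether
\begin{equation}\label{e:score}
E\big(|J|+|\zeta|^2+|P_J\sigma|^2\big)\le CLm .
\end{equation}

\smallskip\noindent
{\bf (II)} \emph{Change of direction.} Fix $i\in I_0$ and write $u=u_i$ and $\beta_i=|P_Ju|^2$. Put
\[
w_J=\frac{\beta_iu-P_Ju}{1-\beta_i}\quad\text{if }\beta_i\le\tfrac12,\qquad w_J=0\quad\text{otherwise}.
\]
Then $u\cdot w_J=0$. If $\beta_i\le1/2$, then $u+w_J$ is orthogonal to $u_j$ for all $j\in J$. For $x\in\mathbb R$ define
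\[
Z^x=Z+(x-u\cdot Z)u,\qquad \tilde Z^x=Z+(x-u\cdot Z)(u+w_J).
\]
The vector $Z^x$ has the conditional law of $Z$ given $X_i=x$. Let $\delta_i(x)$ be the total variation distance between the laws of $Z^x$ and $\tilde Z^x$.

For fixed $J$ the maps $S_r(y)=y+r(x-u\cdot y)w_J$, $r\in\mathbb R$, form a group. They preserve Lebesgue measure and the value of $u\cdot y$. The map $y\mapsto y+(x-u\cdot y)u$ sends $Z$ to $Z^x$ and $S_1(Z)$ to $\tilde Z^x$. Consequently
\[
\delta_i(x)\le\sum_J\int|\psi_J\circ S_{-1}-\psi_J|\le\sum_J\int\big|(x-u\cdot y)\,w_J\cdot\nabla\psi_J(y)\big|\,dy=E\big|(x-u\cdot Z)\,w_J\cdot\sigma\big|.
\]
Here we used that $\nabla\psi_J$ vanishes where $\psi_J$ does. Now
\[
|w_J\cdot\sigma|\le2\beta_i|u\cdot Z|+2|u\cdot\zeta|+2|u\cdot P_J\sigma|.
\]
The Cauchy--Schwarz inequality and $\beta_i^2\le\beta_i$ give
\[
\delta_i(x)\le C(1+|x|)\Big(E\big(\beta_i+(u_i\cdot\zeta)^2+(u_i\cdot P_J\sigma)^2\big)\Big)^{1/2}.
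\]
By (\ref{e:frame}) we have $\sum_i\beta_i\le\Lambda|J|$. Hence (\ref{e:frame}) and (\ref{e:score}) imply
\begin{equation}\label{e:tv}
\frac1n\sum_{i\in I_0}\delta_i(x)\le C(1+|x|)\sqrt{L\Lambda F(t_1)},\qquad \frac1n\sum_{i\in I_0}P(\beta_i>\tfrac12)\le C\Lambda F(t_1).
\end{equation}

\smallskip\noindent
{\bf (III)} \emph{Monotonicity.} Let $H_x(y)=1\{G(x)\le T(y)\}/T(y)$. We claim that
\begin{equation}\label{e:one}
\int\phi(x)H_x(\tilde Z^x)\,dx\le1\qquad\text{on }\{\beta_i\le1/2\}.
\end{equation}
On this event $i\notin J$, so $|X_i|<z_1$. Along the line $x\mapsto\tilde Z^x$ the statistics with index in $J$ are constant. Every other statistic is affine in $x$ and has absolute value less than $z_1$ at $x=X_i$. Therefore, for each $t\le t_1$, the count $N(t)$ does not decrease as $x$ moves away from $X_i$. So $T(\tilde Z^x)$ is non-decreasing in $|x|$ on each of the half lines $x\ge z_1$ and $x\le-z_1$. Between them $H_x$ vanishes, since $T\le t_1$.

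Let $x_1$ be the infimum of all $x\ge z_1$ with $G(x)\le T(\tilde Z^x)$. Then $T(\tilde Z^x)\ge G(x_1)$ for $x>x_1$. The right half line thus contributes at most $\bar\Phi(x_1)/G(x_1)=1/2$. The same holds on the left, and (\ref{e:one}) follows.

We always have $0\le H_x\le M(x):=\min(1/G(x),n/\alpha)$. By (\ref{e:haz}),
\[
\int\phi M\le CL,\qquad \int(1+|x|)\phi(x)M(x)\,dx\le CL^{3/2}.
\]
We conclude that
\[
E\,\frac{1\{p_i\le T\}}{T}=\int\phi(x)E(H_x(Z^x))\,dx\le1+CL\,P(\beta_i>\tfrac12)+\int\phi M\delta_i .
\]
Summation over $I_0$ and (\ref{e:tv}) finish the proof.
\end{proof}

\begin{lemma}\label{l:lln}
Let $(d,\eta)$ be either $(\Lambda,0)$ or $(d(\eta),\eta)$ with $\eta\le1/L$. Let $0<\varepsilon\le1/2$ and $1/n\le t_0\le1$. Then the event
\[
\mathcal E=\big\{|N(t)-nF(t)|\le\varepsilon nF(t)\text{ and }V(t)\le(\pi_0+\varepsilon)nt\text{ for all }t\in[t_0,1]\big\}
\]
satisfies $P(\mathcal E^c)\le C\varepsilon^{-3}\big(d/(nt_0)+\eta L^2\big)$.
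\end{lemma}

\begin{proof}
Let $t\ge1/n$ and $S\in\{N(t),V(t)\}$. We first show
\begin{equation}\label{e:var}
\Var(S)\le d\,E(S)+C\eta L\,(E(S))^2 .
\end{equation}
By the Schur product theorem each matrix $(\rho_{ij}^k)$, $k\ge1$, has norm at most $\Lambda$. Expanding the indicators $1\{p_i\le t\}$ in Hermite polynomials therefore gives $\Var(S)\le\Lambda E(S)$. This is the case $(\Lambda,0)$.

In the other case the pairs with $|\rho_{ij}|>\eta$ contribute at most $d\,E(S)$. For standard normal $Y,Y'$ with correlation $\rho$, the covariance of $1\{Y>a\}$ and $1\{Y'>b\}$ equals $\int_0^\rho\varphi_r(a,b)\,dr$. Here $\varphi_r$ is the bivariate normal density with correlation $r$, see Plackett \cite{Pl}. For $|\rho|\le\eta$ its modulus is at most $C\eta\,\chi(a)\chi(b)$, where $\chi(a)=\exp(-a^2/(2+2\eta))$.

The event $\{p_i\le t\}$ involves the two points $z(t)\mp|\mu_i|$, and $\chi$ is largest at $a=z(t)-|\mu_i|$. If $a\le0$, then $P(p_i\le t)\ge1/2$. If $a>0$, then $a^2\le2L$, and (\ref{e:haz}) gives $\chi(a)\le C\sqrt L\,\bar\Phi(a)$. In both cases $\chi(a)\le C\sqrt L\,P(p_i\le t)$. This proves (\ref{e:var}).

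Now apply Chebyshev's inequality at the $O(L/\varepsilon)$ points $t_0(1+\varepsilon/4)^l\wedge1$. Use the deviations $\varepsilon nF(t)/4$ for $N(t)$ and $\varepsilon nt/4$ for $V(t)$. The failure probability at $t$ is at most $C\varepsilon^{-2}(d/(nt)+\eta L)$, and these terms sum to the stated bound. Monotonicity of $N$, $V$ and $F(t)/t$ extends the estimates from the grid to $[t_0,1]$.
\end{proof}

\begin{lemma}\label{l:cross}
There is a $c_0\in(0,1/3]$ such that for $0<\varepsilon\le c_0/L$ and $1/n\le t_0\le1/8$ one of the following holds.
\begin{itemize}
\item[(i)] $\alpha F(t_0)\ge(1+3\varepsilon)t_0$.
\item[(ii)] $\alpha F(t)\le(1-3\varepsilon)t$ for all $t\in[2t_0,1]$.
\end{itemize}
On $\mathcal E$, every level $a$ with $|a/\alpha-1|\le\varepsilon$ satisfies $\tau(a)\ge t_0$ in case (i) and $\tau(a)<2t_0$ in case (ii).
\end{lemma}

\begin{proof}
Put $g(t)=F(t)/t$ and $b=(1+1/\alpha)/2>1$. If both statements fail, then $|\alpha g-1|<3\varepsilon$ on $[t_0,2t_0]$. For small $c_0$ this implies $g\ge b$ there.

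We have $-tg'(t)=g(t)-f(t)$. If $f(t)\le(1+b)/2$, this is at least $(b-1)/2$. Otherwise observe that (\ref{e:dens}) is a convex function of $z(t)$ whose value at $z=0$ is at most $1$. Together with (\ref{e:haz}) we get
\[
g(t)-f(t)\ge\frac{f(t/2)-f(t)}2\ge\frac{z(t/2)-z(t)}{2z(t)}\,(f(t)-1)\ge\frac cL .
\]
Hence $6\varepsilon/\alpha>g(t_0)-g(2t_0)\ge c/L$, which is impossible for small $c_0$.

Since $\varepsilon\le1/6$, we have $(1-\varepsilon)^2(1+3\varepsilon)\ge1>(1+\varepsilon)^2(1-3\varepsilon)$. This gives the last assertion.
\end{proof}

\subsection{Proofs of Section \ref{s:ineq}}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Let $(d,\eta)$ be $(\Lambda,0)$ or $(d(\eta),\eta)$, and put $\varepsilon=(\eta+d\Lambda/n)^{1/6}$. We must show $\FDR\le\pi_0\alpha+CL^2\varepsilon$. This is trivial unless $\varepsilon\le c_0/L$, which we now assume.

Then $\eta\le1/L$, and $t_0=d/(n\varepsilon^4)$ satisfies $1/n\le t_0\le\varepsilon^2\le1/8$. Lemma \ref{l:lln} gives $P(\mathcal E^c)\le C(\varepsilon+\varepsilon^3L^2)$.

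In case (i) of Lemma \ref{l:cross}, formula (\ref{e:fdp}) shows $\FDP\le\alpha(\pi_0+\varepsilon)$ on $\mathcal E$. In case (ii) we have $\tau<2t_0$ on $\mathcal E$, and
\[
\Lambda F(2t_0)\le2\Lambda t_0/\alpha\le2\varepsilon^2/\alpha .
\]
Lemma \ref{l:central} with $t_1=2t_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
{\bf (I)} \emph{An exact formula.} Fix $i\in I_0$. The line
\[
X_j(x)=X_j+\rho_{ij}(x-X_i),\qquad j\le n,\ x\in\mathbb R,
\]
is independent of $X_i$ and passes through $X$ at $x=X_i$. For $0<u<1$ put
\[
N_u(s)=1+\#\{j\ne i:G(X_j(z(u)))\le s\},\qquad T(u)=\max\{s:N_u(s)\ge ns/a\}.
\]
Thus $T(u)\in[a/n,a]$ is the threshold at level $a$ after $p_i$ is replaced by $0$. Define
\[
K_i^+(a)=\int_0^1\frac{1\{u\le T(u)\}}{T(u)}\,du,
\]
and define $K_i^-(a)$ in the same way with $-z(u)$. A $p$-value is rejected exactly when it does not exceed the threshold obtained by replacing it by $0$, and then the two thresholds agree. Therefore
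\begin{equation}\label{e:exact}
\frac{\FDR(a)}a=\frac1{2n}\sum_{i\in I_0}E\big(K_i^+(a)+K_i^-(a)\big).
\end{equation}
We treat $K_i^+$; the other sign is symmetric. Integrating the identity
\[
\frac{1\{u\le T\}}T=\int_u^\infty\frac{1\{T<t\}}{t^2}\,dt-\frac{1\{T<u\}}u
\]
over $u$ gives
\[
K_i^+(a)-1=\int_0^1\frac1{t^2}\int_0^t\big(1\{T(u)<t\}-1\{T(t)<t\}\big)\,du\,dt .
\]
For $u<t$ let
\[
W=\min_{s\ge t}\frac{ns}{N_t(s)},\qquad W'=\min_{s\ge t}\frac{ns}{N_u(s)}\le nt .
\]
The integrand is positive exactly when $W\le a<W'$. Hence
\begin{equation}\label{e:W}
\int_0^1(K_i^+(a)-1)_+da\le\int_0^1\frac{\min(1,nt)}{t^2}\int_0^t\Big(1-\frac W{W'}\Big)_+1\{W<1\}\,du\,dt .
\end{equation}

\smallskip\noindent
{\bf (II)} \emph{Comparison of $W$ and $W'$.} Call $j$ a neighbour of $i$ if $|\rho_{ij}|>\eta$. In terms of the observed $p$-values let
\[
B_i(s)=\#\{j:|\rho_{ij}|>\eta,\ p_j\le s\},\qquad Q_i=\max_sB_i(s)/N(s).
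\]
Put $\kappa=e^{2\eta}u^{-4\eta}$. We claim that, on $\{-1\le X_i\le0\}$ and for $W<\min(1,W')$,
\begin{equation}\label{e:claim}
1-W/W'\le\eta\log(t/u)+2\kappa Q_i .
\end{equation}
We may assume $Q_i\le1/2$. Let $s\in[t,1)$ attain $W$. Consider the indices $j\ne i$ counted in $N_t(s)$, and move $x$ from $z(t)$ to $z(u)$.

If $j$ is not a neighbour, then by (\ref{e:haz}) its new $p$-value is at most
\[
s\exp\big(\eta\,h(z(s))(z(u)-z(t))\big)\le s(t/u)^\eta .
\]
If $j$ is a neighbour whose new $p$-value exceeds $s$, then $|X_j(z(u))|<z(s)\le|X_j(z(t))|$. Since $|X_j(\cdot)|$ is convex and $X_i\le z(t)<z(u)$, this forces $|X_j|\ge z(s)$. So there are at most $B_i(s)$ such indices. It follows that
\begin{equation}\label{e:loss}
\frac W{W'}\ge\Big(\frac ut\Big)^\eta\Big(1-\frac{B_i(s)}{N_t(s)}\Big)\ge1-\eta\log\frac tu-\frac{B_i(s)}{N_t(s)} .
\end{equation}

At least $N(s)/2$ non-neighbours have $p_j\le s$. Between $x=X_i$ and $x=z(u)$ their statistics move by at most $\eta(z(u)+1)$. So their $p$-values at $z(u)$ are at most $s\exp(\eta(z(u)+1)^2)\le\kappa s$. Therefore
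\[
\frac{ns}{N_t(s)}=W<W'\le\frac{2\kappa ns}{N(s)},
\]
which gives $B_i(s)/N_t(s)\le2\kappa Q_i$. Now (\ref{e:loss}) implies (\ref{e:claim}).

\smallskip\noindent
{\bf (III)} \emph{Summation.} Insert (\ref{e:claim}) in (\ref{e:W}). Because $\eta\le1/(8L)$, we have
\[
\int_0^tu^{-4\eta}du\le2t^{1-4\eta},\qquad \int_0^1\min(1,nt)\,t^{-1-4\eta}dt\le e^{1/2}(2+L).
\]
On $\{-1\le X_i\le0\}$ this yields
\[
\int_0^1(K_i^+(a)-1)_+da\le(1+L)\eta+4e^{3/4}(2+L)Q_i .
\]
The left side is independent of $X_i$, and $4e^{3/4}/P(-1\le X_i\le0)<25$. So its expectation is at most $(1+L)\eta+25(2+L)E(Q_i)$.

Let $j_k$ be the index of the $k$th smallest $p$-value. Then $Q_i\le\sum_kk^{-1}1\{|\rho_{ij_k}|>\eta\}$, and hence $\sum_iQ_i\le(1+L)\,d(\eta)$. Together with (\ref{e:exact}) this proves (\ref{e:int}).
\end{proof}

\subsection{Proofs of Section \ref{s:ex}}

\begin{proof}[Proof of Theorem \ref{t:sqrt}]
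{\bf (I)} \emph{The model.} Let $s$ be a large integer and $n=s^2+19s$. On the scale of the statistics the BH boundary is the convex function $b(z)=nG(z)/\alpha$, $z\ge0$. Define $z_3<z_1<z_2<\nu$ and $\sigma$ by
\[
b(z_1)=8s,\quad b(z_3)=\frac{20s}{1-\sqrt\alpha},\quad\sigma=-b'(z_1),\quad\nu=z_1+\frac{4s+2}\sigma,\quad z_2=\frac{z_1+\nu}2 .
\]
Put $t_k=G(z_k)$ and $\mu^*=z_1+z_2$. Since $\sigma=8s\,h(z_1)$ and $z_1^2\sim L$, we have
\[
z_2-z_1\sim\frac1{4\sqrt L},\qquad \frac{t_2}{t_1}\to e^{-1/4},\qquad u_0:=G(\mu^*)=n^{-2+o(1)} .
\]
Let $Y,\xi_1,\dots,\xi_s$ be independent standard normal variables. The true statistics are $s$ copies of each $\xi_l$. The false statistics are three copies of each $\mu^*+\xi_l$, together with the $16s$ variables
\begin{equation}\label{e:comb}
\nu-2r/\sigma\pm Y,\qquad r=1,\dots,8s .
\end{equation}
Then $\Lambda\le d(0)=16s\le16\sqrt n$.

Let $T(u)$ be the BH threshold when $\xi_1=-z(u)$ and the $s$ true $p$-values of the first block are replaced by $0$. Put $K=\int_0^11\{u\le T(u)\}/T(u)\,du$. For $\xi_1=+z(u)$ the corresponding threshold does not depend on $u$, because $u_0<\alpha/n$. As in (\ref{e:exact}) we obtain
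\begin{equation}\label{e:K}
\FDR(\alpha)=\pi_0\alpha\,(1+E(K))/2 .
\end{equation}

The function $T$ is non-decreasing on $(u_0,1]$ and at least $\alpha/n$. If $T\le w$ on $(u_0,v]$, then
\begin{equation}\label{e:low}
\int_{u_0}^v\frac{1\{u\le T(u)\}}{T(u)}\,du\ge\min\Big(1,\frac vw\Big)-\frac{nu_0}\alpha .
\end{equation}
This is clear if $T(u)\ge u$ on the whole interval. Otherwise let $u^*\ge\alpha/n$ be the infimum of the points of the interval with $T(u)<u$. Then $u\le T(u)\le u^*$ on $(u_0,u^*)$, which again gives (\ref{e:low}). With $v=w=1$ we see that $K\ge1-n^{-1+o(1)}$ always holds.

\smallskip\noindent
{\bf (II)} \emph{An event with a gain.} Let $\mathcal G$ be the event that
\[
|Y|\le z_2-z_1,\qquad\max_{l\ge2}|\xi_l|<z_3,\qquad s\,\#\{l\ge2:|\xi_l|\ge z\}\le\sqrt\alpha\,b(z)\ \text{ for all }z\ge0 .
\]
The second condition has probability at least $c$, since $t_3=O(1/s)$. The third has probability at least $1-\sqrt\alpha$, by the Simes inequality under independence. Both are decreasing in the independent variables $|\xi_l|$, so they are positively correlated by Harris' inequality. Thus $P(\mathcal G)\ge c/\sqrt L$.

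Work on $\mathcal G$. Let $\tilde N(z)$ count the absolute statistics which are at least $z$, always including the $s$ true ones of the first block. For $z<z_3$ we have $\tilde N(z)\le20s+\sqrt\alpha\,b(z)<b(z)$. Hence $T\le t_3$.

Suppose that $t_2\le u\le t_1$. Then all $3s$ variables $\mu^*+\xi_l$ are at least $z_1$. So are at least $\sigma(\nu-z_1)-2=4s$ of the variables (\ref{e:comb}). Thus $\tilde N(z_1)\ge8s$ and $T(u)\ge t_1$. These $u$ contribute at least $(t_1-t_2)/t_3\ge c$ to $K$.

Suppose next that $u_0<u\le v:=G(z_2+s^{-1/4})$. Then $0\le\mu^*+\xi_1\le z':=z_1-s^{-1/4}$. Let $\bar b(z)=8s-\sigma(z-z_1)\le b(z)$ be the tangent at $z_1$. For $z_3\le z\le z_2$ at most $\sigma(\nu-z)$ of the variables (\ref{e:comb}) are counted. Therefore
\[
\tilde N(z)\le\bar b(z)+2\quad\text{on }[z_3,z'],\qquad\tilde N(z)\le\bar b(z)-1\quad\text{on }(z',z_2].
\]
On $[z',z_1]$ we have $b''(z)=zh(z)b(z)\ge8s$. So $b-\bar b\ge4\sqrt s>2$ on $[z_3,z']$. Thus $\tilde N<b$ on $[0,z_2]$, and $T(u)\le t_2$. Since $v/t_2\to1$, inequality (\ref{e:low}) shows that these $u$ contribute at least $1-o(1)$.

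Consequently $K\ge1+c$ on $\mathcal G$ for large $s$, and $E(K)\ge1+c/\sqrt L$. Since $\pi_0=1-O(n^{-1/2})$, the theorem follows from (\ref{e:K}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:equi}]
In this proof $c$ is the constant of the theorem and $\rho=c/L$. For a large $m$, which does not depend on $n$, put
\[
a_0=m^{-3},\qquad\pi_1=2m^3e^{-m\sqrt c/2}.
\]
Let $\lceil\pi_1n\rceil$ means equal $m\sqrt\rho$ and let the others vanish. Write $X_i=\mu_i+\sqrt\rho\,Y+\sqrt{1-\rho}\,\xi_i$ with independent standard normal variables. Define $\ell_\theta(y)=e^{-\theta^2/2}\cosh(\theta y)$.

\smallskip\noindent
{\bf (I)} \emph{The limit $n\to\infty$.} The likelihood ratio of $|\sqrt\rho\,y+\sqrt{1-\rho}\,\xi_1|$ with respect to $|\xi_1|$ at the point $\theta/\sqrt\rho$ is
\[
\frac1{\sqrt{1-\rho}}\exp\Big(-\frac{\theta^2+\rho y^2}{2(1-\rho)}\Big)\cosh\frac{\theta y}{1-\rho}.
\]
It converges to $\ell_\theta(y)$ uniformly in $\theta\ge0$. The overshoot of $|\xi_1|$ over a level is tight, uniformly in the level. So the ratio of the tail probabilities has the same uniform limit.

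Put $t=G(\theta/\sqrt\rho)$. For $\theta\le\sqrt c$ we have $nt\ge nG(\sqrt L)\to\infty$. Given $Y=y$ the $p$-values are independent. Chebyshev's inequality on a geometric grid, as in Lemma \ref{l:lln}, gives
\begin{equation}\label{e:lim}
\frac{V(t)}{nt}\to(1-\pi_1)\ell_\theta(y),\qquad\frac{N(t)}{nt}\to g_\theta(y):=(1-\pi_1)\ell_\theta(y)+\pi_1\ell_\theta(y+m)
\end{equation}
in conditional probability, uniformly in $0\le\theta\le\sqrt c$.

\smallskip\noindent
{\bf (II)} \emph{Expansion for large $m$.} All estimates are uniform in $a\in[a_0,2a_0]$ and $|y|\le A:=\sqrt{8\log m}$. Put $\kappa=\log(2/(a\pi_1))=m\sqrt c/2+O(1)$. On $[0,\sqrt c]$ we have
\[
a\,g_\theta(y)=\exp\big(\theta(m+y)-\theta^2/2-\kappa\big)+O(m^{-3+o(1)}).
\]
The exponent has slope at least $m/2$ in $\theta$ and a zero $\theta(y)=\sqrt c/2+o(1)$. Hence $a\,g_\theta(y)<1$ for $\theta\le\theta(y)-m^{-3}$, and $a\,g_\theta(y)>1$ at $\theta=\theta(y)+m^{-3}$. By (\ref{e:fdp}), (\ref{e:lim}) and Fatou's lemma,
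\begin{equation}\label{e:fatou}
\liminf_{n\to\infty}\frac{\FDR(a)}a\ge(1-\pi_1)E\big(\ell_{\theta(Y)}(Y)1\{|Y|\le A\}\big)-m^{-3+o(1)} .
\end{equation}
With $\theta_0=\theta(0)$, implicit differentiation gives
\[
\theta(y)=\theta_0-\frac{\theta_0y}{m-\theta_0}+\frac{\theta_0y^2}{m^2}+O(m^{-3+o(1)}).
\]
Expand $\ell_\theta(y)$ to second order in $\theta$ at $\theta_0$. The remainder is $O(m^{-3+o(1)})$. In the resulting terms the restriction $|Y|\le A$ can be dropped at a cost of $o(m^{-2})$. For every $\theta$,
\[
E(\ell_\theta(Y))=1,\qquad E(Y\ell_\theta(Y))=0,\qquad E(Y^2\ell_\theta(Y))=1+\theta^2 .
\]
Differentiating these identities in $\theta$, we find that the right side of (\ref{e:fatou}) equals
\[
1+\frac{\theta_0}{m^2}\cdot2\theta_0+\frac{\theta_0^2}{2m^2}\cdot2+o(m^{-2})=1+\frac{3c/4+o(1)}{m^2}.
\]
Now fix a sufficiently large $m$.
\end{proof}

\subsection{Proofs of Section \ref{s:appl}}

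\begin{proof}[Proof of Corollary \ref{c:finite}]
(a) We may assume $\alpha+\sqrt\Delta<1$. By (\ref{e:int}) some $a\in[\alpha,\alpha+\sqrt\Delta]$ has $\FDR(a)\le a(1+\sqrt\Delta)\le\alpha+2\sqrt\Delta$. For $\mu=0$ the FDR is the size of the Simes test, which is non-decreasing in the level.

(b) By (\ref{e:int}) the average of $\FDR(a)$ over $[(1-\varepsilon)\alpha,\alpha]$ is at most $\alpha(1-\varepsilon/2)+\Delta/\varepsilon=\alpha$.
\end{proof}

\subsection{Proofs of Section \ref{s:adapt}}

\begin{proof}[Proof of Theorem \ref{t:storey}]
Here constants may also depend on $\lambda$. The mean $\nu=E(\hat n_0)$ satisfies $n_0\le\nu\le(n+1)/(1-\lambda)$. By (\ref{e:var}) we have $\Var(\hat n_0)\le C\Lambda n$. Thus for $0<\delta\le1$ the event $\mathcal D=\{|\log(\hat n_0/\nu)|\le\delta\}$ has
\[
P(\mathcal D^c)\le C\Lambda/(n\delta^2).
\]
Put $\bar\alpha=\alpha n/\nu$ and $\hat\alpha=\alpha n/\hat n_0$. For large $n$ the level $\bar\alpha$ stays in a compact subset of $(0,\lambda)$, and $\pi_0\bar\alpha\le\alpha$. If $\delta\to0$, then on $\mathcal D$ the Storey test eventually equals the BH test at level $\hat\alpha$.

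(a) Choose
\[
\eta=L^{-9},\qquad\varepsilon=L^{-2},\qquad K=d(\eta)L^7,\qquad t_0=K/n,\qquad\delta=L\sqrt{\Lambda/n}.
\]
Then $\delta=o(\varepsilon)$ and $P(\mathcal D\cap\mathcal E)\to1$. Apply Lemma \ref{l:cross} at level $\bar\alpha$. In case (i) we get $\FDP(\hat\alpha)\le\hat\alpha(\pi_0+\varepsilon)\le\alpha+o(1)$ on $\mathcal D\cap\mathcal E$.

In case (ii) both $R(\hat\alpha)$ and $R(\bar\alpha)$ are at most $CK$ on $\mathcal D\cap\mathcal E$. The two tests then agree unless a $p$-value lies in one of the intervals $[e^{-\delta}\bar\alpha k/n,\,e^\delta\bar\alpha k/n]$ with $k\le CK$. By (ii) and the concavity of $F$, the expected number of $p$-values in each interval is at most $C\delta K$. Moreover
\[
\delta K^2=L^{15}\sqrt{d(\eta)^4\Lambda/n}\to0 .
\]
So $\FDR^S(\alpha)=\FDR(\bar\alpha)+o(1)$, and Lemma \ref{l:central} with $t_1=2t_0$ gives the result.

(b) Choose $\delta=L^{-2}$, so that $P(\mathcal D)\to1$. Let $\ell(a)=\log(1+R(a))$. The false discovery proportions of two nested rejection sets of sizes $r\le r'$, where $r'\ge1$, differ by at most
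\[
1-\frac r{r'}\le2\log\frac{1+r'}{1+r}.
\]
For $a\le\alpha$ and $\bar a=an/\nu$ this yields
\[
(\FDR^S(a)-a)_+\le(\FDR(\bar a)-\pi_0\bar a)_++P(\mathcal D^c)+2E\big(\ell(e^\delta\bar a)-\ell(e^{-\delta}\bar a)\big).
\]
Integrate over $a\in(0,\alpha)$. The integral of the first term tends to zero by Theorem \ref{t:int} and Remark \ref{r:delta} (c). Since $\ell$ is non-decreasing with values in $[0,\log(n+1)]$, the integral of the last term is at most $4\delta\log(n+1)$, which tends to zero.
\end{proof}

\end{document}
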